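\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\ka}{\mathcal A}
\newcommand{\kh}{\mathcal H}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}

\title[Prescribing the Fr\"olicher differentials]{The differentials of the Fr\"olicher spectral sequence can be prescribed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every dimension the ranks of all Fr\"olicher differentials in the interior of the Hodge diamond can be prescribed exactly and simultaneously. Serre duality is the only constraint.

We also construct compact complex manifolds whose entire double complex of forms is prescribed, up to summands satisfying the $\del\delbar$-lemma.
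\end{abstract}

\maketitle

\subsection*{Introduction}
The complex valued forms on a compact connected complex manifold $X$ of dimension $n$ make up a double complex $(\ka(X),\del,\delbar)$. Its spectral sequence
\[ E_1^{p,q}=H^q(X,\Omega^p_X)\Longrightarrow H^{p+q}(X,\IC)\]
was introduced by Fr\"olicher \cite{Fro}. The numbers
\[ \rho_r^{p,q}(X)=\operatorname{rank}\bigl(d_r\colon E_r^{p,q}\to E_r^{p+r,q-r+1}\bigr)\]
account precisely for the gap between Hodge numbers and Betti numbers:
\[ \sum_{p+q=m}h^{p,q}(X)-b_m(X)=\sum_{r\geq1}\ \sum_{m-1\leq p+q\leq m}\rho_r^{p,q}(X).\]
Serre duality holds on every page \cite{Ste21}, so
\begin{equation}\label{eq: serre}
\rho_r^{p,q}=\rho_r^{\,n-p-r,\;n-q+r-1}.
\end{equation}
One would like to know what else restricts these numbers.

They vanish for K\"ahler manifolds and for surfaces, while $d_1\neq0$ on the Iwasawa manifold. Examples with $d_2\neq 0$ and $d_3\neq0$ appear in \cite{CFG87,Pit,CFG91}. Bigalke and Rollenske \cite{BR} obtained $d_r\neq0$ on a nilmanifold of dimension $4r-2$. Kasuya and Stelzig \cite{KS} added simply connected and pluriclosed examples, and Cheng \cite{Che} recently found an analogue in positive characteristic. These results exhibit one non-zero differential and leave the others uncontrolled.

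Stelzig studied the linear relations among all cohomological invariants \cite{Ste22}. He asked for a non-zero $d_{n-1}$ in every dimension $n\geq3$ \cite[Problem~11.2]{Ste22}, and whether there are unknown polynomial relations \cite[Question~2.9]{Ste25}. Both questions are approximations to the realisation problem, which asks for the set of values that actually occur. We solve this problem for the differentials away from the boundary of the Hodge diamond.

\begin{thmA}
Let $n\geq3$. Choose an arbitrary integer $m_r^{p,q}\geq0$ for each triple with
\begin{equation}\label{eq: range}
p\geq0,\qquad 1\leq r\leq q,\qquad 2\leq p+q\leq n-1 .
\end{equation}
Then there is a compact connected complex $n$-fold $X$ with $\rho_r^{p,q}(X)=m_r^{p,q}$ for these triples, and $\rho_r^{p,q}(X)=0$ for all other triples with $p+q\leq n-1$.
\end{thmA}

By \eqref{eq: serre} this fixes the rank of every differential of $X$. Up to duality, \eqref{eq: range} omits only $d_1\colon E_1^{0,1}\to E_1^{1,1}$ and the differentials which end in the row $q=0$. In particular, the ranks of the differentials with source and target in $1\leq p,q\leq n-1$ satisfy no universal equation, congruence or inequality beyond \eqref{eq: serre} and non-negativity. Each differential in \eqref{eq: range} can be, together with its dual, the only non-zero one. This includes $d_{n-1}$ on $E_{n-1}^{0,n-1}$.

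The double complex contains more information than its spectral sequence. It is a direct sum of squares and zigzags, as recalled below. The zigzags determine de Rham, Dolbeault, Bott--Chern and Aeppli cohomology, and the $\del\delbar$-lemma holds if and only if all of them are one-dimensional \emph{dots}. Write $\bar C$ for the conjugate of a double complex $C$, and $C^\vee$ for its dual, with $(C^\vee)^{p,q}=(C^{n-p,n-q})^*$.

\begin{thmB}
Let $n\geq4$ and let $C$ be a finite direct sum of zigzags other than dots. Assume that $C$ lies in bidegrees with $p\geq1$, $q\geq0$, $p+q\leq n-1$, and that the images of $\del$ and $\delbar$ lie in bidegrees with $p\geq2$, $q\geq1$. Then there is a compact connected complex $n$-fold $X$ with
\[ \ka(X)\cong C\oplus\bar C\oplus C^\vee\oplus\bar C^\vee\oplus(\text{dots})\oplus(\text{squares}).\]
\end{thmB}

Every finite collection of zigzags in the first quadrant satisfies the conditions on bidegrees after a shift by $(2,1)$, once $n$ is large. We do not control the number of dots, and self-conjugate zigzags are obtained only with even multiplicity. The differentials omitted from \eqref{eq: range} are not treated.

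The examples are torus bundles over projective surfaces and threefolds, with finite monodromy. Finite quotients were used to discard unwanted cohomology by Schreieder \cite{Sch} and by Kasuya and Stelzig \cite{KS}, and our bases come from the construction of Godeaux and Serre \cite{Ser}. Characters of the monodromy group do the job of the counting variables in \cite{BR}.

The difficulty is that a finite group always preserves a K\"ahler form on the fibre. Its powers produce a tower of copies of each zigzag that one writes down. We remove these copies by adding differentials which vanish at the bottom of the tower and nowhere else.

\subsection*{A model for torus bundles}
We use the following facts from \cite{Ste21}; see also \cite{KQ}.
\begin{enumerate}
\item[(Z1)] A bounded double complex is a direct sum of squares $\langle x,\del x,\delbar x,\del\delbar x\rangle$ and zigzags, with unique multiplicities. A zigzag other than a dot consists of one-dimensional spaces in two adjacent total degrees, joined alternately by $\del$ and $\delbar$.
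\item[(Z2)] A morphism inducing isomorphisms on $\del$- and $\delbar$-cohomology preserves the multiplicities of all zigzags. This applies to the quotient map by a sum of squares.
\item[(Z3)] The rank $\rho_r^{p,q}$ is the multiplicity of the $2r$-dimensional zigzag $Z_r^{p,q}$ generated by elements $s_0,\dots,s_{r-1}$ with
\[ \deg s_\nu=(p+\nu,q-\nu),\qquad \delbar s_0=0,\qquad \del s_{\nu-1}=\delbar s_\nu\neq0,\qquad \del s_{r-1}\neq0.\]
The conjugates of these and the odd-dimensional zigzags do not contribute.
\item[(Z4)] The zigzags $Z$ and $Z^\vee$ have the same multiplicity in $\ka(X)$.
\end{enumerate}
Note that a bigraded subspace on which $\del\delbar$ is injective generates a sum of squares.

Fix $k\geq1$. Let $G=\mu_4^k\rtimes S_k$ be the group of monomial matrices whose non-zero entries are fourth roots of unity. It acts on the torus $T=(\IC/\IZ[i])^k$ and on
\[ \Lambda=H^*(T,\IC)=\Lambda(\theta_1,\dots,\theta_k,\bar\theta_1,\dots,\bar\theta_k).\]
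Let $\iota_j$ and $\bar\iota_j$ be the contractions dual to $\theta_j$ and $\bar\theta_j$. A \emph{weight} is a character of $\mu_4^k$, written as an element of $(\IZ/4)^k$ so that the weight of $\theta_j$ is the $j$-th unit vector. A family $(c_j)$ in a $G$-module \emph{transforms like} $(\theta_j)$ if the linear map $\theta_j\mapsto c_j$ is equivariant.

Let $Y$ be a connected projective manifold with a free holomorphic $G$-action, and let
\[ c_j=a_j+b_j\in H^2(Y,\IQ(i)),\qquad a_j\in H^{2,0}(Y),\quad b_j\in H^{1,1}(Y),\]
be classes which transform like $(\theta_j)$. Put $B_m=(\Lambda\otimes H^m(Y,\IC))^G$ and $B=\bigoplus B_m$, with the total bigrading. We call $B_m$ the $m$-th \emph{layer}. Define
\[ \del_1=\sum_j(\iota_j\otimes a_j+\bar\iota_j\otimes\bar b_j),\qquad
\delbar_1=\sum_j(\iota_j\otimes b_j+\bar\iota_j\otimes\bar a_j).\]
Such models are familiar for Dolbeault cohomology \cite{Hof,Tan}. For the whole double complex we allow correction terms, because K\"ahler manifolds need not be formal in the bigraded sense \cite{PSZ}.

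\begin{lem}\label{lem: model}
There are a compact connected complex manifold $X$ of dimension $\dim Y+k$ and differentials $\del,\delbar$ on $B$ with the following properties. The double complexes $(B,\del,\delbar)$ and $\ka(X)$ have the same zigzags, and $\del-\del_1$ and $\delbar-\delbar_1$ map $B_m$ to $B_{\geq m+4}$.
\end{lem}

\begin{proof}
The sheaf $\mathcal T$ of holomorphic sections of $(Y\times T)/G\to Y/G$ sits in an exponential sequence $0\to\mathcal L\to\mathcal V\to\mathcal T\to0$. The vector $c=(c_j)$ is an element of $H^2(Y/G,\mathcal L)\otimes\IQ$. Its image in $H^2(Y/G,\mathcal V)\subset H^2(Y,\mathcal O)^k$ vanishes, since $c_j^{0,2}=0$. So a non-zero multiple of $c$ is the class of a $\mathcal T$-torsor $X\to Y/G$. The pullback $\tilde X\to Y$ is a holomorphic principal $T$-bundle, and $X=\tilde X/G$.

Fix a $G$-invariant K\"ahler metric on $Y$ and identify cohomology with the space $\kh$ of harmonic forms. Choose connection forms of type $(1,0)$ on $\tilde X$. Their curvatures have type $(2,0)+(1,1)$, and by Hodge theory we can make them harmonic by adding $(1,0)$-forms from $Y$. After averaging over $G$ and rescaling we obtain forms, again called $\theta_j$, with $d\theta_j=c_j$.

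The $T$-invariant forms on $\tilde X$ are now $M=\Lambda\otimes\ka(Y)$, with differentials $\del_Y+\del_1$ and $\delbar_Y+\delbar_1$. The action of $T$ on Dolbeault cohomology is holomorphic, hence trivial. Averaging over $T$ therefore shows that (Z2) applies to $M^G\subset\ka(\tilde X)^G=\ka(X)$.

With $S=\operatorname{im}\del^*\delbar^*$, the K\"ahler identities give
\[ \ka(Y)=\kh\oplus S\oplus\del S\oplus\delbar S\oplus\del\delbar S,\]
where the last four terms form a sum of squares. Let $R\subset M$ be the subcomplex generated by $\Lambda\otimes S$. Since $\del_1$ and $\delbar_1$ lower the degree in $\Lambda$, induction on this degree shows that $R$ is a sum of squares and that $M=R\oplus(\Lambda\otimes\kh)$ as vector spaces. It also shows that, modulo $R$, an element of $\Lambda\otimes\ka^m(Y)$ equals its harmonic part plus an element of $\Lambda\otimes\kh^{>m}$. We give $B\cong(M/R)^G$ the quotient differentials.

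It remains to locate the corrections. Let $x\in\kh^m$ be of pure type. The product of $x$ with one of $a_j,b_j,\bar a_j,\bar b_j$ differs from its harmonic part by $\del\delbar s$, for some $s\in S$ of degree $m$. For $\lambda\in\Lambda$, expanding $\del\delbar(\lambda s)\in R$ gives
\[ \lambda\,\del\delbar s\equiv\pm(\del_1\lambda)\,\delbar s\pm(\delbar_1\lambda)\,\del s-(\del_1\delbar_1\lambda)\,s \mod R.\]
The coefficients in the first two terms are $\delbar$- or $\del$-exact forms of degree $m+3$, so they have no harmonic part. Those in the last term have degree $m+4$. Thus the right hand side is congruent to an element of $\Lambda\otimes\kh^{\geq m+4}$.
\end{proof}

We next choose the representations that will occur in $H^1(Y)$. Put $\omega_j=\theta_j\bar\theta_j$. For $K\subset\{1,\dots,k\}$, let $e_t(K)$ be the $t$-th elementary symmetric polynomial in the $\omega_j$ with $j\in K$. We write $e_t$ if $K$ contains all indices, and $e_t(\hat\jmath)$ if it contains all except $j$.

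Let $W^{p,q}\subset\Lambda$ be spanned by the monomials $\theta_I\bar\theta_J$ with $|I|=p$, $|J|=q$ and $I\cap J=\emptyset$. Let $N^{p,q}$ be the dual $G$-module, with dual basis $n_{I,J}$. Both are zero unless $p,q\geq0$ and $p+q\leq k$. With $K$ the complement of $I\cup J$, set
\[ x_t^{p,q}=\sum_{I,J}e_t(K)\,\theta_I\bar\theta_J\otimes n_{I,J},\qquad x_{-1}^{p,q}=0.\]

\begin{lem}\label{lem: tower}
Let $p,q\geq 0$ and $p+q\leq k$. The $x_t^{p,q}$ with $0\leq t\leq k-p-q$ are a basis of $(\Lambda\otimes N^{p,q})^G$. There are linear maps, defined over $\IQ$ in the given bases,
\[ \alpha_j\colon N^{p,q}\to N^{p-1,q},\qquad \alpha_j'\colon N^{p,q}\to N^{p,q-1},\qquad \eta_j\colon N^{p,q}\to N^{p,q+1},\]
such that $(\alpha_j)$ and $(\eta_j)$ transform like $(\theta_j)$, $(\alpha'_j)$ transforms like $(\bar\theta_j)$, and
\begin{gather*}
\sum_j(\iota_j\otimes\alpha_j)\,x_t^{p,q}=\kappa_t\,x_t^{p-1,q},\qquad
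\sum_j(\bar\iota_j\otimes\alpha'_j)\,x_t^{p,q}=\kappa_t\,x_t^{p,q-1},\\
\sum_j(\iota_j\otimes\eta_j)\,x_t^{p,q}=x_{t-1}^{p,q+1}.
\end{gather*}
Here $\kappa_t=k-p-q+1-t\neq0$.
\end{lem}

\begin{proof}
Under $(\Lambda\otimes N^{p,q})^G=\operatorname{Hom}_G(W^{p,q},\Lambda)$, the element $x_t^{p,q}$ is multiplication by $e_t$. An equivariant map is determined by the image of one monomial $\theta_I\bar\theta_J$. By weights, this image is $\theta_I\bar\theta_J$ times a square-free polynomial in the $\omega_j$, $j\in K$. The polynomial is symmetric, because permutations of $K$ fix the monomial. This proves the first claim.

Let $\alpha_j$ and $\alpha_j'$ be the transposes of left multiplication by $\theta_j$ and $\bar\theta_j$, followed by the monomial projection to $W^{p,q}$. If a monomial $w\in W^{p-1,q}$ has complementary index set $K$, then
\[ \sum_{j\in K}\iota_j(e_t\,\theta_jw)=\sum_{j\in K}e_t(K\setminus\{j\})\,w=(|K|-t)\,e_t(K)\,w .\]
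This is the first identity, and the second is proved in the same way.

Let $\eta_j$ be the transpose of $\frac1{q+1}\bar\iota_j\colon W^{p,q+1}\to W^{p,q}$. For $w=\theta_I\bar\theta_J\in W^{p,q+1}$ and $j\in J$ we have $\iota_j(e_t\,\bar\iota_jw)=e_{t-1}(K)\,w$. Summing over $J$ gives the third identity. The transformation rules hold because $G$ acts by unitary matrices.
\end{proof}

The $\IZ[i]$-span of the $n_{I,J}$ is $G$-stable. Hence, if $P$ is a sum of modules $N^{p,q}$ or their duals, each given the type $(1,0)$ or $(0,1)$, then $P\oplus\bar P=H^1(A,\IC)$ for a power $A$ of the elliptic curve $\IC/\IZ[i]$ with a linear $G$-action. The rational classes are the $u+\bar u$ where $u\in P$ has coordinates in $\IQ(i)$.

\subsection*{Construction of the examples for Theorem A}
Put $k=n-2$. If all $m_r^{p,q}$ vanish we take $\IP^n$, so assume otherwise.

For a triple satisfying \eqref{eq: range} we define bigraded $G$-modules
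\begin{align*}
P_\nu&=N^{p+\nu,\,q-\nu-1} &&\text{of type }(0,1), && 0\leq\nu\leq r-1,\\
Q_0&=N^{p,q} &&\text{of type }(1,2),\\
Q_\nu&=N^{p+\nu-1,\,q-\nu-1} &&\text{of type }(1,2), && 1\leq\nu\leq r,\ \nu<q,\\
Q_r&=N^{p+q-2,\,0} &&\text{of type }(2,1), &&\text{if } r=q.
\end{align*}
All of them are non-zero, except that $Q_0=0$ if $p+q=n-1$. Define two families of maps $\varphi_j,\psi_j\colon\bigoplus P_\nu\to\bigoplus Q_\nu$ as follows. The components of $\varphi_j$ are
\[ \eta_j\colon P_0\to Q_0,\qquad \alpha_j\colon P_\nu\to Q_\nu\quad(1\leq\nu\leq r-1),\qquad \alpha_j\colon P_{r-1}\to Q_r\quad(\text{if }r=q).\]
The last has bidegree $(2,0)$ and the others have bidegree $(1,1)$. The components of $\psi_j$ are
\[ \alpha_j'\colon P_{\nu-1}\to Q_\nu\qquad(1\leq\nu\leq r,\ \nu<q),\]
all of bidegree $(1,1)$. Take $m_r^{p,q}$ copies of these data, sum over all triples, and call the result $\varphi_j,\psi_j\colon P\to Q$.

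Give the duals of the summands of type $(1,2)$ and $(2,1)$ the types $(1,0)$ and $(0,1)$ respectively. Let $A$ be the abelian variety, of dimension $g\geq2$, with
\[ H^1(A,\IC)=P\oplus Q^*\oplus\bar P\oplus\bar Q^*.\]
Define alternating forms $\beta_j$ on this space by
\[ \beta_j(u,v)=v(\varphi_ju),\qquad \beta_j(\bar u,\bar v)=\overline{v(\psi_ju)}\qquad(u\in P,\ v\in Q^*),\]
with all other pairs of summands orthogonal. They transform like $(\theta_j)$ and take values in $\IQ(i)$ on rational classes. They vanish on $H^{1,0}\times H^{1,0}$, because $\psi_j$ has no component in a summand of type $(2,1)$.

Let $\IP$ be the projective space of a large multiple of the regular representation of $G$. The locus in $A\times\IP$ where the action is not free has large codimension, so a general complete intersection surface in $(A\times\IP)/G$ avoids its image. The preimage $Y\subset A\times\IP$ of this surface is smooth, and $G$ acts freely on it. By the Lefschetz hyperplane theorem, $Y$ is connected and $H^1(Y)=H^1(A)$.

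The class of $Y$ pushes forward to a positive multiple of $h_A^{g-2}$ for an invariant ample class $h_A$ on $A$. By the hard Lefschetz theorem on $A$, there are unique classes $c_j\in H^2(A,\IQ(i))$ with
\[ \int_Y c_j\,u\,v=\beta_j(u,v)\qquad\text{for all }u,v\in H^1(A,\IC).\]
They transform like $(\theta_j)$, have no $(0,2)$-part, and are non-zero on $Y$. Let $X$ be the $n$-fold given by Lemma~\ref{lem: model}. Theorem~A follows from (Z3) and the next lemma.

\begin{lem}
For $p+q\leq n-1$, the multiplicity of $Z_r^{p,q}$ in $B$ is $m_r^{p,q}$ if the triple satisfies \eqref{eq: range}, and zero otherwise.
\end{lem}

\begin{proof}
As $Y$ is a surface, the correction terms only map $B_0$ to $B_4$. So $B$ is the direct sum of its even layers and its odd layers.

\emph{The even layers.} The spaces $B_0$ and $B_4$ have bases $e_t$ and $e_t\otimes[\mathrm{pt}]$, for $0\leq t\leq k$. Classes of non-zero weight vanish in $H^4(Y)$. Hence $b_j$ is primitive, the mixed terms in $\del\delbar e_t$ vanish, and for $t\geq1$
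\[ \del\delbar e_t=\sum_je_{t-1}(\hat\jmath)\otimes(b_j\bar b_j-a_j\bar a_j)=(k-t+1)\,e_{t-1}\otimes(b_1\bar b_1-a_1\bar a_1).\]
The Hodge--Riemann relations give $\int_Y(b_1\bar b_1-a_1\bar a_1)<0$. So $e_1,\dots,e_k$ generate squares. Modulo these, only $1$ remains of $B_0$, and only the class of degree $2n$ remains of $B_4$. All differentials in the quotient vanish, so the even layers consist of squares and dots.

\emph{The odd layers.} Identify $H^3(Y)$ with $H^1(Y)^*=P^*\oplus Q\oplus\bar P^*\oplus\bar Q$. By construction, $c_j$ and $\bar c_j$ act on $P$ as $\varphi_j$ and $\psi_j$. Therefore $B_1\oplus B_3=D\oplus\bar D\oplus D'\oplus\bar D'$, where
\[ D=\bigl[(\Lambda\otimes P)^G\to(\Lambda\otimes Q)^G\bigr],\qquad D'=\bigl[(\Lambda\otimes Q^*)^G\to(\Lambda\otimes P^*)^G\bigr].\]
The operators $\del_1,\delbar_1$ are derivations which do not hit $B^{n,n}$, so the product pairing into $B^{n,n}$ gives $D'\cong D^\vee$.

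Consider the summand of $D$ belonging to one copy of one triple, and fix $t$ with $0\leq t\leq n-1-p-q$. In the bases of Lemma~\ref{lem: tower}, let $s_\nu\in(\Lambda\otimes P_\nu)^G$ and, for $\nu\geq1$, $z_\nu\in(\Lambda\otimes Q_\nu)^G$ be the vectors of index $t$. Let $z_0\in(\Lambda\otimes Q_0)^G$ be the vector of index $t-1$. Then $s_\nu$ has bidegree $(p+\nu+t,q-\nu+t)$, and
\[ \delbar s_0=z_0,\qquad \delbar s_\nu=\kappa_tz_\nu\quad(1\leq\nu\leq r-1),\qquad \del s_\nu=\kappa_tz_{\nu+1}\quad(0\leq\nu\leq r-1).\]
For $t=0$ we have $z_0=0$, and these elements span $Z_r^{p,q}$. For $t>0$ we have $z_0\neq0$, and they span a zigzag of odd dimension $2r+1$. The remaining basis vectors are those of index $n-p-q$ for $Q_1,\dots,Q_r$, and they are dots.

Thus the even-dimensional zigzags in $B$ are the prescribed ones, their conjugates, and the duals of both. The conjugates are not of the form $Z_r^{p,q}$, and the duals lie in total degrees at least $n$.
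\end{proof}

\subsection*{Construction of the examples for Theorem B}
Above, the unwanted copies of a zigzag were turned into odd zigzags, which the differentials $d_r$ do not see. Now we must turn them into squares. This needs a third odd layer, so the base will be a threefold and $k=n-3$.

We may assume $C\neq0$. Write $C=C_0\oplus C_1$, where $C_0$ is spanned by the sources and $C_1$ by the targets of the arrows, and choose bases in which $\del$ and $\delbar$ are rational. Then $C_1=\del C_0+\delbar C_0$. Let $A$ be the abelian variety with
\[ H^{1,0}(A)=P=\bigoplus_{p,q}C_0^{p+1,q}\otimes N^{p,q}.\]

The stabiliser $G'\subset G$ of $\theta_1$ is the analogous group for $\theta_2,\dots,\theta_k$. We mark its modules by a prime. The decomposition
\[ W^{p,q}=\theta_1W'^{\,p-1,q}\oplus\bar\theta_1W'^{\,p,q-1}\oplus W'^{\,p,q}\]
induces a decomposition $P=P_+\oplus P_-\oplus P_\circ$. Define a $G'$-equivariant map
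\[ \operatorname{res}\colon P\longrightarrow P_\circ\oplus\bigoplus_{p,q}C_1^{p+2,q+1}\otimes N'^{\,p,q}\]
to be $\delbar\otimes1$ on $P_+$, $\del\otimes1$ on $P_-$, and the identity on $P_\circ$. The hypotheses on $C$ say that every module $N^{p,q}$ or $N'^{\,p,q}$ attached here to a non-zero component of $C$ is non-zero.

The map $\operatorname{res}$ is surjective and defined over $\IQ(i)$. It is therefore the restriction of holomorphic $1$-forms to a $G'$-stable abelian subvariety $A'\subset A$. Let $\tau\in G$ change the sign of $\theta_1$ only. It acts by $-1$ on $P_+\oplus P_-\supset\ker(\operatorname{res})$, so it also preserves $A'$.

Let $V$ be a large multiple of the regular representation of $G'$, and put $\IP=\IP(\operatorname{Ind}_{G'}^GV)$. Polarise $A\times\IP$ by a sufficiently high power of a $G$-linearised ample bundle. Let $\Gamma\subset A'\times\IP(V)$ be the preimage of a general complete intersection curve in the quotient by $G'$. It is smooth and connected, $G'$ acts freely on it, and $H^1(A')\to H^1(\Gamma)$ is injective. Its class in $H_2(A\times\IP)$ is fixed by $G'$ and by $\tau$, since its component in $H_2(A)$ is a multiple of $h_A^{\dim A'-1}\cap[A']$.

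For $v=g\theta_1$ put $\Gamma_v=g\Gamma$. These $4k$ curves are disjoint, because the translates of $\IP(V)$ are. Their image is a smooth curve in the free part of $(A\times\IP)/G$. A general complete intersection threefold of high degree through a smooth curve in a smooth variety is smooth \cite{KA}, and here it avoids the non-free locus. Let $Y_0\subset A\times\IP$ be its preimage. Then $Y_0$ and $A\times\IP$ have the same cohomology in degrees at most $2$. In particular,
\begin{equation}\label{eq: even}
\text{each class }[\Gamma_v]\in H_2(Y_0)\text{ is fixed by }\{\pm1\}^k\subset G.
\end{equation}

Let $Y$ be the blow-up of $Y_0$ along all the $\Gamma_v$, with exceptional divisors $E_v$, and put
\[ c_j=\sum_{\zeta\in\mu_4}\bar\zeta\,E_{\zeta\theta_j}\in H^{1,1}(Y).\]
These classes transform like $(\theta_j)$. Let $X$ be the $n$-fold given by Lemma~\ref{lem: model}.

\begin{lem}\label{lem: B}
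The zigzags of $B$ which are not dots and have a component in total degree at most $n-1$ are exactly those of $C\oplus\bar C$.
\end{lem}

This proves Theorem~B. Indeed, (Z4) then determines the zigzags with a component in degree at least $n+1$, and a zigzag contained in degree $n$ is a dot.

\begin{proof}
We have $H^*(Y)=H^*(Y_0)\oplus\bigoplus_vE_v\cdot H^*(\Gamma_v)$. Multiplication by $E_v$ acts on $H^*(Y_0)$ through restriction to $\Gamma_v$. Moreover $E_vE_w=0$ for $v\neq w$, and $E_v^2+[\Gamma_v]$ is a multiple of the class $f_v$ of a fibre of $E_v\to\Gamma_v$. Consequently
\begin{equation}\label{eq: ddbar}
\del_1\delbar_1=\sum_j\bar\iota_j\iota_j\otimes c_j\bar c_j,\qquad
\int_Yc_j\bar c_j\,\xi=-\sum_{\zeta\in\mu_4}\int_{\Gamma_{\zeta\theta_j}}\xi\quad\text{for }\xi\in H^2(Y_0).
\end{equation}
Let $h$ be an invariant ample class on $Y_0$.

\emph{Step 1: the bottom of the tower.} For $\sigma\in C_0^{p+1,q}$ put $x_t(\sigma)=\sigma\otimes x_t^{p,q}\in B_1$. By Lemma~\ref{lem: tower}, these elements and their conjugates span $B_1$. Taking the component at $v=\theta_1$ identifies the exceptional part of $B_3$ with $(\Lambda\otimes H^1(\Gamma))^{G'}$. For $\gamma\in C_1^{p+2,q+1}$ let $y(\gamma)\in B_3$ correspond to $\gamma\otimes x_0'^{\,p,q}$. The map $y$ is injective and preserves bidegrees.

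Under this identification, $\delbar_1$ and $\del_1$ act on $B_1$ as $\iota_1$ and $\bar\iota_1$ followed by restriction to $\Gamma$. The definition of $\operatorname{res}$ gives
\begin{equation}\label{eq: copy}
\delbar_1x_0(\sigma)=y(\delbar\sigma),\qquad \del_1x_0(\sigma)=y(\del\sigma).
\end{equation}
No $\omega_j$ divides a monomial of $x_0(\sigma)$, so $\del_1\delbar_1x_0(\sigma)=0$. Thus $\del_1$ and $\delbar_1$ vanish on $y(C_1)$.

\emph{Step 2: the rest of the tower generates squares.} Let $F$ be spanned by all
\[ e_t,\qquad e_t\otimes h,\qquad x_t(\sigma),\qquad \overline{x_t(\sigma)}\qquad\text{with }t\geq1.\]
We claim that $\del_1\delbar_1$ is injective on $F$. By \eqref{eq: ddbar},
\[ h\cdot\del_1\delbar_1e_t=\del_1\delbar_1(e_t\otimes h)=-4(h\cdot\Gamma)(k-t+1)\,e_{t-1}\otimes[\mathrm{pt}]\neq0\qquad(1\leq t\leq k).\]
Now let $0\neq\sigma\in C_0^{p+1,q}$ and $1\leq t\leq k-p-q$. Fix $I,J$ with complement $K$, and a subset $L\subset K$ of size $t-1$. The coefficient of $\theta_I\bar\theta_J\prod_{l\in L}\omega_l$ in $\del_1\delbar_1x_t(\sigma)$ is
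\[ \sum_{j\in K\setminus L}c_j\bar c_j\,u,\qquad\text{where }u=\sigma\otimes n_{I,J}\in H^{1,0}(Y).\]
For $j\in K$ the form $u$ is non-zero on $\Gamma_{\zeta\theta_j}$, because $\operatorname{res}$ is injective on $P_\circ$. So the pairing of this coefficient with $i\bar u$ is a non-empty sum of negative numbers. Different triples $(p,q,t)$ involve different monomials, and the conjugate elements have coefficients of the other Hodge type. The claim follows.

Let $R_1$ be the complex generated by $F$ under $\del_1,\delbar_1$, and let $R$ be the one generated under $\del,\delbar$. The corrections lie in higher layers. Hence $R$ is a sum of squares too, and the lowest non-zero layer of an element of $R$ belongs to $R_1$.

\emph{Step 3: in total degrees at most $n$, the complex $R$ contains $B_5$ and $B_6$.} On $B_1$ and $B_2$ we have $\del\delbar=\del_1\delbar_1$, since there are no layers beyond the sixth. The formula for $e_t\otimes h$ settles $B_6$.

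By hard Lefschetz, $H^5(Y)\cong H^1(Y)$ as $G$-modules. So the parts of $B_5$ and $B_1$ of degree $m$ in $\Lambda$ have equal dimension. If $m=p+q+2t<k$, then $t+1\leq k-p-q$. Hence the part of $F\cap B_1$ of degree $m+2$ in $\Lambda$ has this dimension as well, and by Step~2 it maps onto the part of $B_5$ in question. This covers all total degrees below $k+5=n+2$.

\emph{Step 4: in total degrees at most $n-1$, all layers other than $B_1$ are $\del$- and $\delbar$-closed modulo $R$.} For $B_0\subset\IC+F$ this is clear. For $B_{\geq3}$ it follows from Step~3, which also shows that $\del\equiv\del_1$ and $\delbar\equiv\delbar_1$ on $B_2$.

We decompose $B_2$ by the weights of $H^2(Y)$. Only weights with entries in $\{0,\pm1\}$ occur in $\Lambda$, so there are three cases.

Classes in $H^2(Y_0)$ with such a non-zero weight have degree zero on each $\Gamma_v$, by \eqref{eq: even}. They are annihilated by all $c_j$ and $\bar c_j$.

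The exceptional classes with such a non-zero weight are the $c_j$ and $\bar c_j$. The invariants they contribute are spanned by the elements
\[ \sum_je_{t-1}(\hat\jmath)\,\bar\theta_j\otimes c_j=\delbar_1e_t\]
and their conjugates. These lie in $R+B_{\geq4}$, so they are closed modulo $R$.

Finally let $\xi\in H^2(Y)$ have weight zero. Then $c_j\xi$ has the weight of $\theta_j$, and it is a combination of the $f_v$ and $[\Gamma_v]$ with $v\in\mu_4\theta_j$. By \eqref{eq: even} it is a multiple of $\sum_\zeta\bar\zeta f_{\zeta\theta_j}$, hence of $c_jh$. So if $z\in B_2$ has coefficients of weight zero, invariance forces $\delbar_1z$ to be a combination of the elements
\[ \sum_je_{t-1}(\hat\jmath)\,\bar\theta_j\otimes c_jh=\delbar_1(e_t\otimes h),\]
which vanish modulo $R$. The conjugate argument applies to $\del_1z$.

\emph{Step 5: conclusion.} By \eqref{eq: copy} and Step~3, the maps $x_0$, $y$ and their conjugates define a morphism of double complexes $C\oplus\bar C\to B/R$. To see that it is injective, we look at lowest layers as in Step~2. The space $R_1\cap B_1$ involves only indices $t\geq1$. The space $R_1\cap B_3$ contains no non-zero element killed by both $\del_1$ and $\delbar_1$, so it meets $y(C_1)\oplus\overline{y(C_1)}$ trivially.

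By Step~4, in total degrees at most $n-1$ the image of $C\oplus\bar C$ has a bigraded complement consisting of closed elements. Adding everything of degree at least $n$ gives a complementary subcomplex. Its zigzags which meet degrees at most $n-1$ are dots. The lemma now follows from (Z2).
\end{proof}

\begin{rem}
All these manifolds are balanced. The $c_j$ have non-zero weight, so their harmonic representatives are primitive for a $G$-invariant K\"ahler form $\omega_Y$. It follows that the $(n-1)$-st power of the $G$-invariant metric $\omega_Y+i\sum_j\theta_j\wedge\bar\theta_j$ on $\tilde X$ is closed.
\end{rem}

\end{document}
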